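\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Time-periodic and steady nematic flows]
{Time-periodic and steady nematic liquid crystal flows with large data in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nematic liquid crystals, time-periodic solutions, Leray's problem, Ginzburg-Landau approximation}
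\subjclass[2020]{35B10, 35Q35, 76A15.}

\begin{document}

\begin{abstract}
In any bounded smooth domain $\Omega\subset\R^3$, we construct a time-periodic weak solution of the simplified Ericksen-Leslie system with unit-length director. The periodic body force, boundary velocity and anchoring may be arbitrarily large, provided that there is no net flux through any boundary component and that the anchoring takes values in a closed hemisphere. For time-independent data we obtain steady solutions, in both bounded and exterior domains, which are smooth in the interior wherever the force is.
\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is a fluid of elongated molecules that have no positional order but tend to point in a common direction. Its state is given by a velocity $u$ and a unit vector field $d$, the director. The flow distorts the director, and the distortion acts back on the flow through an elastic stress. In practice a sample is often pumped through a channel or sheared by a moving wall, so that energy is supplied at all times. One is then interested in sustained motions, the simplest of which are steady or periodic in time.

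The continuum theory of these materials is due to Ericksen \cite{E} and Leslie \cite{Leslie}. We work with the simplified system introduced by Lin \cite{Lin}: $(u,d):\Omega\times\R\to\R^3\times\Sp$ solves
\begin{equation}\label{EL}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla P=\mu\Delta u-\lambda\nabla\cdot(\nabla d\odot\nabla d)+f,\\
\nabla\cdot u=0,\\
\partial_t d+u\cdot\nabla d=\Delta d+|\nabla d|^2d.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^3$, $P$ is the pressure, $f$ is a body force, $\mu,\lambda>0$ are constants, and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The relaxation rate of the director has been set to one by a choice of time unit. We prescribe the boundary velocity and the anchoring:
\begin{equation}\label{BC}
u=a,\quad d=g\qquad\text{on }\partial\Omega\times\R.
\end{equation}

Most of the analysis of \eqref{EL} concerns the initial value problem. Lin-Liu \cite{LL} studied its Ginzburg-Landau approximation, in which the constraint $|d|=1$ is dropped and the last equation becomes
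\begin{equation}\label{GL}
\partial_t d+u\cdot\nabla d=\Delta d+\frac1{\ep^2}(1-|d|^2)d.
\end{equation}
Lin-Lin-Wang \cite{LLW} obtained global weak solutions of \eqref{EL} in dimension two, and Liu-Wang-Zhang-Zhou \cite{LWZZ} allowed time-dependent anchoring there. In dimension three, Lin-Wang \cite{LW} obtained global weak solutions when $a=0$, $f=0$, the anchoring is fixed, and the initial director takes values in
$$\Sp_+=\{y\in\Sp:\ y^3\ge0\}.$$

For the Navier-Stokes equations, sustained motions exist for data of any size. Leray \cite{Leray} (see also Hopf \cite{Hopf}) constructed steady flows in bounded and exterior domains under the condition
\begin{equation}\label{flux}
\int_{\Gamma}a\cdot\nu=0\qquad\text{for every component $\Gamma$ of $\partial\Omega$},
\end{equation}
where $\nu$ is the outer unit normal. The theory of time-periodic weak solutions goes back to Yudovich \cite{Y}, Prodi \cite{Prodi} and Prouse \cite{Prouse}. For nematics, Climent-Ezquerra, Guill\'en-Gonz\'alez and their coauthors \cite{CGR,CGM} constructed reproductive and periodic solutions of the Ginzburg-Landau approximation with fixed $\ep$. Liouville and rigidity theorems for steady solutions of \eqref{EL} are proved in \cite{HLZ,BW}. We know of no published counterpart for \eqref{EL} of the large data existence theorems just mentioned. The purpose of this paper is to prove such theorems under \eqref{flux} and
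\begin{equation}\label{hemi}
g(x,t)\in\Sp_+\qquad\text{for all }(x,t)\in\partial\Omega\times\R.
\end{equation}
The hemisphere is closed, so all planar anchorings ($g^3\equiv0$) are included. The precise statements are Theorems \ref{main} and \ref{ext}.

The first obstacle is the lack of an a priori bound. The dissipation controls $\Delta d+|\nabla d|^2d$, but not the elastic energy, even for maps into $\Sp_+$ (Remark \ref{rem:wind}). Meanwhile the boundary supplies energy at a rate that we can only bound by a large multiple of the elastic energy. We show that, for solutions of \eqref{GL} with $d^3>0$, the elastic energy is at most a constant plus an \emph{arbitrarily small} multiple of the dissipation, uniformly in $\ep$ and in $\min d^3$. The second obstacle is the convergence of $\nabla d\odot\nabla d$ as $\ep\to0$. The inequality behind the energy bound, Lemma \ref{lem:comp}, also gives this convergence, up to the boundary.

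The use of the maximum principle to keep solutions of \eqref{GL} in a half ball is taken from \cite{LW}, and the use of convex functions on a hemisphere is classical \cite{HKW}. For static maps without drift, positivity of one component is known to give uniqueness and minimality, see J\"ager-Kaul \cite{JK}, Sandier-Shafrir \cite{SS}, and Ignat-Nguyen-Slastikov-Zarnescu \cite{INSZ}. Lemma \ref{lem:comp} adapts the Hardy decomposition used in \cite{INSZ}. The additional work here is to control the terms produced by the material derivative of $\log d^3$.

The plan of the paper is the following. In Section 2 we set up the approximation and derive its energy law. Section 3 contains the weak formulation and the main theorems. In Section 4 we prove the maximum principle and the estimates for the director. Periodic approximate solutions are constructed in Section 5, and we pass to the limit in Section 6. Section 7 treats exterior domains.

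\section{Energy law with nonhomogeneous boundary data}\label{sec:energy}

Except in Theorem \ref{ext} and Section \ref{sec:ext}, $\Omega$ is a bounded connected open set with smooth boundary. For $T>0$ let $\T=\R/T\mathbb Z$ and $Q=\Omega\times\T$, so that functions on $Q$ are $T$-periodic in time. We assume that
\begin{equation}\label{data}
f\in L^2(\T;H^{-1}(\Omega)),\quad a\in C^\infty(\partial\Omega\times\T;\R^3),\quad g\in C^\infty(\partial\Omega\times\T;\Sp),
\end{equation}
that \eqref{flux} holds at each time, and that \eqref{hemi} holds. We write $\mathbf H$ and $\mathbf J$ for the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(\Omega;\R^3)$, and $\|\cdot\|$ for the norm of $L^2(\Omega)$. Constants $C$ depend only on $\Omega,T,\mu,\lambda$ and the data. Any further dependence is shown by a subscript.

\subsection{Extension of the boundary data}
Let $\rho=\dist(\cdot,\partial\Omega)$ and $N_r=\{x\in\Omega:\rho(x)<r\}$. Fix $r_0\le1$ so small that normal coordinates are valid on $N_{2r_0}$. We will use the inequalities
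\begin{align}
\|h/\rho\|_{L^2(N_{r_0})}&\le C\|\nabla h\|_{L^2(N_{r_0})},&& h\in H^1_0(\Omega),\label{hardy}\\
\inf_{c\in\R}\|\rho^{-1/4}(h-c)\|&\le C\|\rho^{3/4}\nabla h\|,&& h\in C^1(\overline\Omega).\label{poincare}
\end{align}
The first is Hardy's inequality. For the second, let $c$ be the mean of $h$ on the connected set $\Omega\setminus N_{r_0/2}$ and use Poincar\'e's inequality there. Then multiply $h-c$ by a cut-off equal to one on $N_{r_0/2}$ and zero outside $N_{r_0}$, and apply along each normal the inequality
$$\int_0^\infty s^{-1/2}k^2\,ds\le16\int_0^\infty s^{3/2}(k')^2\,ds,$$
which holds for $k$ vanishing at large $s$.

We first recall the Leray-Hopf extension.

\begin{Lemma}\label{lem:b}
There is a divergence free $b\in C^\infty(\overline Q;\R^3)$ with $b=a$ on $\partial\Omega\times\T$ such that
\begin{equation}\label{hopf}
\Big|\int_\Omega(v\cdot\nabla b(t))\cdot v\Big|\le\frac\mu2\|\nabla v\|^2\qquad\text{for all }v\in\mathbf J,\ t\in\T.
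\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{flux} there is a smooth field $A$, depending linearly on $a$, with $\curl A=a$ on $\partial\Omega$, see \cite[Chapter II]{Temam} or \cite[Chapter IX]{Galdi}. For $\delta<r_0$ let $\zeta_\delta$ be Hopf's cut-off: it has values in $[0,1]$, equals one near $\partial\Omega$, vanishes outside $N_\delta$, and satisfies $|\nabla\zeta_\delta|\le\delta/\rho$. Then $b=\curl(\zeta_\delta A)$ satisfies $|b|\le C\delta/\rho$. By \eqref{hardy},
$$\Big|\int_\Omega(v\cdot\nabla b)\cdot v\Big|=\Big|\int_\Omega(v\cdot\nabla v)\cdot b\Big|\le C\delta\|\nabla v\|^2,$$
and it suffices to take $\delta$ small.
\end{proof}

Next we extend the anchoring and move it slightly off the equator.

\begin{Lemma}\label{lem:G}
There are maps $G_\ep\in C^\infty(\overline Q;\Sp)$, depending smoothly on $\ep\in[0,1]$, such that $G:=G_0$ equals $g$ on $\partial\Omega\times\T$, $G_\ep^3\ge\ep/2$ on $\overline Q$, and $G_\ep=e_3$ outside $N_{r_0}\times\T$.
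\end{Lemma}

\begin{proof}
The stereographic projection $\Pi(y)=(y^1,y^2)/(1+y^3)$ maps $\Sp_+$ onto the closed unit disc. Extend $\Pi\circ g$ constantly along normals and multiply it by a cut-off with values in $[0,1]$ that equals one on $\partial\Omega$ and vanishes outside $N_{r_0}$. Call the result $\xi$ and set $G_\ep=\Pi^{-1}((1-\ep)\xi)$. Then $G_\ep^3\ge\frac12(1-(1-\ep)^2)\ge\ep/2$.
\end{proof}

If $a$ or $g$ does not depend on $t$, neither does its extension, and $b=0$ if $a=0$.

\subsection{The Ginzburg-Landau approximation}
Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of $\mathbf H$ made of eigenfunctions of the Stokes operator. Let $\mathbb P_m$ be the orthogonal projection onto $\mathbf H_m=\mathrm{span}\{\varphi_1,\dots,\varphi_m\}$. We tie the two approximation parameters together by taking $\ep=1/m$. Let $f_\ep$ be the mollification of $f$ in time at scale $\ep$, and put
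$$V=\frac{1-|d|^2}{\ep^2},\qquad F=F_\ep(d)=\frac{(1-|d|^2)^2}{4\ep^2}.$$
For $\sigma\in[0,1]$ we look for periodic $u=b+v$ and $d$, with $v(t)\in\mathbf H_m$, such that
\begin{gather}
\int_\Omega(\partial_tv\cdot\varphi+\mu\nabla v:\nabla\varphi)=\sigma\mathcal B(u,d;\varphi)\qquad\text{for all }\varphi\in\mathbf H_m,\label{appu}\\
\partial_td+\sigma u\cdot\nabla d=\Delta d+\sigma Vd\ \text{ in }Q,\qquad d=G_\ep\ \text{ on }\partial\Omega\times\T,\label{appd}
\end{gather}
where
$$\mathcal B(u,d;\varphi)=\langle f_\ep,\varphi\rangle+\int_\Omega\big[(\lambda\nabla d\odot\nabla d-\mu\nabla b):\nabla\varphi-(\partial_tb+u\cdot\nabla u)\cdot\varphi\big].$$
The case of interest is $\sigma=1$. The other values serve in a fixed point argument. Set
\begin{gather*}
\tau=\partial_td+\sigma u\cdot\nabla d,\qquad e=\tfrac12|\nabla d|^2+\sigma F,\\
\cE(t)=\int_\Omega\big(\tfrac12|v|^2+\lambda e\big),\qquad \cD=\Big(\int_Q(|\nabla v|^2+|\tau|^2)\Big)^{1/2}.
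\end{gather*}

\begin{Proposition}\label{prop:energy}
Let $(u,d)$ be a smooth solution of \eqref{appu}, \eqref{appd}, and let $\omega=G_\ep\times\partial_tG_\ep$. Then
\begin{equation}\label{law}
\cE'+\mu\|\nabla v\|^2+\lambda\|\tau\|^2=\cR,
\end{equation}
where
\begin{equation}\label{R}
\begin{split}
\cR={}&\sigma\langle f_\ep,v\rangle-\sigma\int_\Omega\big[(\partial_tb+u\cdot\nabla b)\cdot v+\mu\nabla b:\nabla v\big]\\
&+\lambda\int_\Omega\big[\tau\cdot(\sigma b\cdot\nabla d+\omega\times d)+\partial_id\cdot(\partial_i\omega\times d)\big].
\end{split}
\end{equation}
If moreover $|d|\le1$, then
\begin{equation}\label{basic}
\sup_{\T}\cE+\cD^2\le C+C\int_Q(|\nabla d|^2+\sigma F).
\end{equation}
\end{Proposition}

\begin{proof}
Since $\tau=\Delta d+\sigma Vd$ and $\nabla F=-V(\nabla d)^Td$, we have
\begin{equation}\label{stress}
\nabla\cdot(\nabla d\odot\nabla d)=\nabla e+(\nabla d)^T\tau.
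\end{equation}
Hence \eqref{appu} with $\varphi=v$ gives
\begin{align*}
\frac12\frac{d}{dt}\|v\|^2+\mu\|\nabla v\|^2={}&-\sigma\lambda\int_\Omega\tau\cdot(v\cdot\nabla d)+\sigma\langle f_\ep,v\rangle\\
&-\sigma\int_\Omega\big[(\partial_tb+u\cdot\nabla b)\cdot v+\mu\nabla b:\nabla v\big].
\end{align*}
For the director,
$$\frac{d}{dt}\int_\Omega e=-\|\tau\|^2+\sigma\int_\Omega\tau\cdot(u\cdot\nabla d)+\int_{\partial\Omega}\partial_\nu d\cdot\partial_td.$$
As $|G_\ep|=1$, we have $\partial_td=\omega\times d$ on $\partial\Omega$. The field $\omega\times d$ is orthogonal to $d$, so the divergence theorem gives
$$\int_{\partial\Omega}\partial_\nu d\cdot\partial_td=\int_\Omega\big[\tau\cdot(\omega\times d)+\partial_id\cdot(\partial_i\omega\times d)\big].$$
These three identities add up to \eqref{law}. If $|d|\le1$, then \eqref{hopf} and Young's inequality yield
$$\cE'+\frac\mu4\|\nabla v\|^2+\frac\lambda2\|\tau\|^2\le C\big(1+\|f_\ep\|_{H^{-1}}^2+\|\nabla d\|^2\big).$$
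Integration over $\T$ bounds $\cD^2$, and therefore $\int_\T\cE$, by the right side of \eqref{basic}. To bound $\sup\cE$, integrate forward from a time at which $\cE$ does not exceed its mean.
\end{proof}

\section{Weak formulation for the Ericksen-Leslie system \eqref{EL}}

\begin{Definition}\label{def}
A pair $(u,d)$ is a $T$-periodic weak solution of \eqref{EL}, \eqref{BC} if the following hold.
\begin{itemize}
\item[i)] $u\in L^\infty(\T;L^2(\Omega))\cap L^2(\T;H^1(\Omega))$, $\nabla\cdot u=0$, $d\in L^\infty(\T;H^1(\Omega))$, $|d|=1$ a.e., and \eqref{BC} holds in the sense of traces.
\item[ii)] For all $\varphi,\psi\in C_c^\infty(Q;\R^3)$ with $\nabla\cdot\varphi=0$,
\begin{multline}\label{weaku}
\int_Q\big(-u\cdot\partial_t\varphi+(u\cdot\nabla u)\cdot\varphi+\mu\nabla u:\nabla\varphi\big)\\
=\lambda\int_Q\nabla d\odot\nabla d:\nabla\varphi+\int_\T\langle f,\varphi\rangle,
\end{multline}
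\begin{equation}\label{weakd}
\int_Q\big(-d\cdot\partial_t\psi+(u\cdot\nabla d)\cdot\psi+\nabla d:\nabla\psi\big)=\int_Q|\nabla d|^2d\cdot\psi.
\end{equation}
\end{itemize}
A weak solution that does not depend on $t$ is called steady.
\end{Definition}

We can now state the main results.

\begin{Theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded smooth domain and $T>0$. For any $f,a,g$ satisfying \eqref{data}, \eqref{flux} and \eqref{hemi}, there is a $T$-periodic weak solution $(u,d)$ of \eqref{EL}, \eqref{BC} with the following properties.
\begin{enumerate}
\item $d\in\Sp_+$ a.e., $\tau:=\partial_td+u\cdot\nabla d\in L^2(Q)$, and $d(t)\in H^2_{\rm loc}(\Omega)$ for a.e.\ $t$.
\item With $v=u-b$, the energy inequality
\begin{equation}\label{EI}
\frac12\frac{d}{dt}\big(\|v\|^2+\lambda\|\nabla d\|^2\big)+\mu\|\nabla v\|^2+\lambda\|\tau\|^2\le\cR
\end{equation}
holds in the sense of distributions on $\T$. Here $\cR$ is given by \eqref{R} with $\sigma=1$ and with $f,G$ in place of $f_\ep,G_\ep$. In particular, $\cR=\langle f,u\rangle$ if $a=0$ and $\partial_tg=0$.
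\item If $f,a,g$ do not depend on $t$, then $(u,d)$ is steady, and it is smooth in every open subset of $\Omega$ in which $f$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{ext}
Let $\Omega\subset\R^3$ be a connected exterior domain with smooth compact boundary, and let $u_\infty\in\R^3$, $d_\infty\in\Sp$. Suppose that $f$ is the divergence of a tensor field in $L^2(\Omega)$, that $a\in C^\infty(\partial\Omega;\R^3)$ satisfies \eqref{flux}, and that $g\in C^\infty(\partial\Omega;\Sp)$ satisfies $g\cdot d_\infty\ge0$. Then \eqref{EL}, \eqref{BC} has a steady distributional solution with $|d|=1$, $d\cdot d_\infty\ge0$, and
$$\nabla u,\ \nabla d,\ u\cdot\nabla d\in L^2(\Omega),\qquad u-u_\infty,\ d-d_\infty\in L^6(\Omega).$$
It is smooth in every open subset of $\Omega$ in which $f$ is smooth.
\end{Theorem}

\begin{Remark}\label{rem:wind}
No a priori bound can hold for all solutions with values in $\Sp_+$. Let $\Omega$ be a spherical shell and let $h$ be the harmonic function equal to $0$ and $1$ on its two boundary spheres. For every integer $k$,
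$$u=0,\qquad d=(\cos2\pi kh,\ \sin2\pi kh,\ 0),\qquad P=-\tfrac\lambda2|\nabla d|^2$$
is a steady solution with $f=0$, $a=0$, $g=e_1$. Its elastic energy is proportional to $k^2$. This is why the approximation is arranged to have $d^3>0$.
\end{Remark}

\begin{Remark}
Condition \eqref{flux} enters the proof of Theorem \ref{main} only through Lemma \ref{lem:b}, exactly as for the Navier-Stokes equations. We make no claim about anchorings that lie in no closed hemisphere, or about smoothness up to $\partial\Omega$.
\end{Remark}

\section{Maximum principle and estimates for the director}\label{sec:dir}

The momentum equation is not used in this section. We take $u=b+v$, where $v\in C(\T;\mathbf H_m)$ is arbitrary. The first lemma is a periodic version of \cite[Lemmas 2.1 and 2.2]{LW}. Since there is no initial datum to select the sign of $d^3$, we select it by truncating the nonlinearity. Let
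$$\Lambda(y)=\ep^{-2}(1-|y|^2)_+\,\big(y^1,\ y^2,\ (y^3)_+\big).$$

\begin{Lemma}\label{lem:max}
Let $\sigma\in[0,1]$ and $p>5$. Suppose that $d\in W^{2,1}_p(Q)$ solves
\begin{equation}\label{trunc}
\partial_td+\sigma u\cdot\nabla d=\Delta d+\sigma\Lambda(d)\ \text{ in }Q,\qquad d=G_\ep\ \text{ on }\partial\Omega\times\T.
\end{equation}
Then
\begin{equation}\label{range}
|d|\le1\quad\text{and}\quad d^3\ge\ep/2\qquad\text{in }\overline Q.
\end{equation}
In particular $d$ solves \eqref{appd}.
\end{Lemma}

\begin{proof}
Let $L=\partial_t+\sigma u\cdot\nabla-\Delta$. We have $L|d|^2\le0$ where $|d|>1$, and $Ld^3\ge0$ everywhere. Multiply the first inequality by $k=(|d|^2-1)_+$, the second by $k=(\ep/2-d^3)_+$, and integrate over $Q$. In both cases $k$ vanishes on $\partial\Omega\times\T$, so $\int_Qk(\partial_tk+\sigma u\cdot\nabla k)=0$ by periodicity and $\nabla\cdot u=0$. What remains is $\int_Q|\nabla k|^2\le0$. Hence $k=0$.
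\end{proof}

For the rest of the section $\sigma=1$, $v$ is smooth, and $d$ is a smooth solution of \eqref{appd} satisfying \eqref{range}. Write $D_t=\partial_t+u\cdot\nabla$, so that $\tau=D_td$. The functions
$$w=-\log d^3,\qquad W=w+\tfrac12|d|^2$$
are smooth on $\overline Q$. The third component of \eqref{appd} gives
\begin{equation}\label{eqw}
V=\Delta w-|\nabla w|^2-D_tw.
\end{equation}
Also $(D_t-\Delta)\frac12|d|^2=V|d|^2-|\nabla d|^2$ and $V(1-|d|^2)=4F$. Therefore
\begin{equation}\label{eqW}
D_tW-\Delta W=-Y-4F\le-Y,\qquad Y:=|\nabla w|^2+|\nabla d|^2.
\end{equation}
Note that $|\nabla W|^2\le2Y$. For $0<r\le r_0$ define
$$\phi=\min\{1,\rho/r\}^{3/4},\qquad \oW(t)=\int_\Omega\phi^2W\Big/\int_\Omega\phi^2.$$
In the next estimate the drift $v$ matters only in $N_r$, where it is small by \eqref{hardy}. This produces the factor $r^2$.

\begin{Lemma}\label{lem:W}
For $0<r\le r_0$,
\begin{equation}\label{West}
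\int_Q\phi^2Y+\int_Q\rho^{-1/2}|W-\oW|^2+\int_\T|\oW'|\le C_r+Cr^2\int_Q|\nabla v|^2.
\end{equation}
\end{Lemma}

\begin{proof}
The function $\phi^2$ is Lipschitz and vanishes on $\partial\Omega$, and $\|\nabla\phi\|^2\le C/r$. Multiply \eqref{eqW} by $\phi^2$ and integrate over $\Omega$. Since $\int_\Omega v\cdot\nabla W=0$, we get
\begin{equation}\label{Wid}
\frac{d}{dt}\int_\Omega\phi^2W+\int_\Omega\phi^2Y\le\int_\Omega\big(-2\phi\nabla\phi-\phi^2b+(1-\phi^2)v\big)\cdot\nabla W.
\end{equation}
The factor $1-\phi^2$ vanishes outside $N_r$, and $\rho\le r\phi$ in $N_r$. So the right side is at most
$$\big(2\|\nabla\phi\|+\|b\|+r\|v/\rho\|_{L^2(N_r)}\big)\,\|\phi\nabla W\|.$$
By \eqref{hardy} and Young's inequality,
\begin{equation}\label{Wode}
\frac{d}{dt}\int_\Omega\phi^2W+\frac12\int_\Omega\phi^2Y\le C_r+Cr^2\|\nabla v\|^2.
\end{equation}
Integration over $\T$ bounds the first term in \eqref{West}.

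Since $\int_\Omega\phi^2\ge|\Omega\setminus N_{r_0}|>0$, inequality \eqref{Wode} also gives $\oW'\le C_r+Cr^2\|\nabla v\|^2$. By periodicity $\int_\T|\oW'|=2\int_\T(\oW')_+$, which bounds the third term.

Finally, $|\oW-c|\le C\|\rho^{-1/4}(W-c)\|$ for every constant $c$, and $\rho^{-1/4}\in L^2(\Omega)$. Thus \eqref{poincare} and $\rho^{3/4}\le C\phi$ give
$$\|\rho^{-1/4}(W-\oW)\|\le C\|\rho^{3/4}\nabla W\|\le C\|\phi\nabla W\|$$
at each time. This bounds the second term.
\end{proof}

We now compare $d$ with an arbitrary sphere-valued map.

\begin{Lemma}\label{lem:comp}
Let $K\in L^\infty(\T;H^1(\Omega))$ satisfy $|K|=1$ and $\partial_tK\in L^2(\T;L^{3/2}(\Omega))$. Let $\chi\in C^\infty(\overline\Omega)$ with $0\le\chi\le1$, and set
$$z=d-K,\qquad Z=\chi z.$$
If $Z=0$ on $\partial\Omega\times\T$, then for every $c\in C^1(\T)$,
\begin{equation}\label{comp}
\begin{split}
\int_Q\Big(\frac12|\nabla Z|^2+2\chi^2F\Big)\le{}&\int_Q\big(|z|^2|\nabla\chi|^2-\nabla K:\nabla(\chi Z)+2|\tau||Z|\big)\\
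&+\int_Q|W-c|\,|Z|\,|D_tZ|+\frac12\int_Q|c'|\,|Z|^2,
\end{split}
\end{equation}
where
\begin{equation}\label{DZ}
D_tZ=\chi(\tau-D_tK)+(u\cdot\nabla\chi)z.
\end{equation}
\end{Lemma}

\begin{proof}
Since $|K|=1$, we have $2d\cdot z=|z|^2-(1-|d|^2)$, that is,
$$Vd\cdot z=\tfrac12V|z|^2-2F.$$
Multiply $\tau=\Delta d+Vd$ by $\chi Z$ and integrate over $Q$. Using the identity $\nabla z:\nabla(\chi Z)=|\nabla Z|^2-|z|^2|\nabla\chi|^2$, we obtain
\begin{equation}\label{c1}
\begin{split}
\int_Q(|\nabla Z|^2+2\chi^2F)={}&\int_Q\big(|z|^2|\nabla\chi|^2-\nabla K:\nabla(\chi Z)-\chi\tau\cdot Z\big)\\
&+\frac12\int_QV|Z|^2.
\end{split}
\end{equation}
To estimate the last term, multiply \eqref{eqw} by $|Z|^2$:
\begin{equation}\label{c2}
\begin{split}
\int_QV|Z|^2&=-\int_Q\big(\nabla w\cdot\nabla|Z|^2+|\nabla w|^2|Z|^2+|Z|^2D_tw\big)\\
&\le\int_Q|\nabla Z|^2-\int_Q|Z|^2D_tw.
\end{split}
\end{equation}
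Now $D_tw=D_t(W-c)+c'-d\cdot\tau$. The function $|Z|^2$ belongs to $W^{1,3/2}(Q)$ and vanishes on $\partial\Omega\times\T$, so $D_t$ can be moved onto it with no boundary term:
\begin{equation}\label{c3}
-\int_Q|Z|^2D_tw=2\int_Q(W-c)\,Z\cdot D_tZ-\int_Qc'|Z|^2+\int_Q|Z|^2\,d\cdot\tau.
\end{equation}
Insert \eqref{c2} and \eqref{c3} into \eqref{c1}. Since $|d|\le1$ and $|Z|\le2$, this gives \eqref{comp}.
\end{proof}

\begin{Lemma}\label{lem:el}
For every $\eta>0$,
\begin{equation}\label{el}
\int_Q(|\nabla d|^2+F)\le C_\eta+\eta\,\cD^2.
\end{equation}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{lem:comp} with $\chi=1$, $K=G_\ep$ and $c=\oW$. The maps $G_\ep$ are bounded in $C^1(\overline Q)$, so \eqref{DZ} gives $\|D_tZ\|_{L^2(Q)}\le C(1+\cD)$. By Lemma \ref{lem:W},
$$\|W-\oW\|_{L^2(Q)}\le C_r+Cr\cD,\qquad\int_\T|\oW'|\le C_r+Cr^2\cD^2.$$
After absorbing the term $\nabla G_\ep:\nabla Z$ on the left, we find
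$$\int_Q(|\nabla d|^2+F)\le C_r(1+\cD)+Cr\,\cD^2.$$
Choose $r$ with $Cr\le\eta/2$ and use Young's inequality.
\end{proof}

\section{Existence of periodic solutions to \eqref{appu}, \eqref{appd}}\label{sec:app}

\begin{Proposition}\label{prop:app}
For $\sigma=1$ and each $\ep=1/m$, the system \eqref{appu}, \eqref{appd} has a smooth periodic solution $(u_\ep,d_\ep)$ satisfying \eqref{range} and
\begin{equation}\label{unif}
\sup_\T\int_\Omega\big(|v_\ep|^2+|\nabla d_\ep|^2+F_\ep(d_\ep)\big)+\int_Q\big(|\nabla v_\ep|^2+|\tau_\ep|^2\big)\le C.
\end{equation}
If the data do not depend on $t$, the solution can be taken independent of $t$.
\end{Proposition}

\begin{proof}
Fix $p>5$. For $k\in L^p(Q)$, the equation $\partial_ty-\Delta y=k$ with zero Dirichlet data has the unique periodic solution $y(t)=\int_{-\infty}^te^{(t-s)\Delta}k(s)\,ds$. It satisfies $\|y\|_{W^{2,1}_p(Q)}\le C_p\|k\|_{L^p(Q)}$, and $W^{2,1}_p(Q)$ embeds compactly in $C(\T;C^1(\overline\Omega))$, see \cite{LSU}. Let $h$ be the periodic solution of the heat equation that equals $G_\ep$ on $\partial\Omega\times\T$, and let
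$$X=C(\T;\mathbf H_m)\times C(\T;C^1(\overline\Omega;\R^3)).$$
Given $(\tilde v,\tilde y)\in X$, put $\tilde u=b+\tilde v$ and $\tilde d=h+\tilde y$. Define $\mathcal L(\tilde v,\tilde y)=(v,y)$ as the unique periodic solution of the linear problems
\begin{gather*}
\int_\Omega(\partial_tv\cdot\varphi+\mu\nabla v:\nabla\varphi)=\mathcal B(\tilde u,\tilde d;\varphi)\qquad\text{for all }\varphi\in\mathbf H_m,\\
\partial_ty-\Delta y=\Lambda(\tilde d)-\tilde u\cdot\nabla\tilde d,\qquad y|_{\partial\Omega\times\T}=0.
\end{gather*}
The first is a diagonal system of ordinary differential equations with positive damping, and its solution lies in $C^1(\T;\mathbf H_m)$. Thus $\mathcal L:X\to X$ is continuous and compact.

Suppose that $(v,y)=\sigma\mathcal L(v,y)$ with $\sigma\in[0,1]$. Then $u=b+v$ and $d=h+y$ solve \eqref{appu} and \eqref{trunc}. By Lemma \ref{lem:max}, \eqref{range} and \eqref{appd} hold. All data are smooth and there is no initial time, so repeated use of Schauder estimates shows that $(u,d)$ is smooth on $\overline Q$. Multiplying $\Delta d=\tau-\sigma Vd$ by $d-G_\ep$ gives
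$$\int_Q(|\nabla d|^2+F)\le C\ep^{-2}+C\cD.$$
Together with \eqref{basic}, this yields $\sup\cE+\cD^2\le C_\ep$. As $\mathbf H_m$ is finite dimensional, $|u|\le C_\ep$ on $\overline Q$. The $W^{2,1}_p$ estimate for \eqref{appd}, with $\|\nabla d\|_{L^p}$ interpolated between $\|d\|_{L^p}$ and $\|d\|_{W^{2,1}_p}$, then bounds $(v,y)$ in $X$ independently of $\sigma$. By the Leray-Schauder theorem $\mathcal L$ has a fixed point, which is a solution for $\sigma=1$.

For this solution, \eqref{basic} and Lemma \ref{lem:el} give $\sup\cE+\cD^2\le C_\eta+C\eta\,\cD^2$. Taking $\eta$ small proves \eqref{unif}.

If the data do not depend on $t$, then $\mathcal L$ commutes with time translations. It therefore preserves the closed subspace of time-independent elements of $X$, and we run the same argument in that subspace.
\end{proof}

\section{Convergence and existence of periodic weak solutions of \eqref{EL}}\label{sec:conv}

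For the regularity statements, and in Section \ref{sec:ext}, we need a theorem of Lin-Wang \cite[Section 7]{LW}, which we quote from \cite[Theorem 6.2]{DLW} in the case of a hemisphere. For a ball $B\subset\R^3$ and $M>0$, let $\mathcal Y(B,M)$ consist of the maps $d\in H^1(B;\Sp_+)$ such that $\tau=\Delta d+|\nabla d|^2d$ lies in $L^2(B)$, $\|\nabla d\|_{L^2(B)}\le M$, $\|\tau\|_{L^2(B)}\le M$, and
\begin{equation}\label{stat}
\int_B\Big(\nabla d\odot\nabla d:\nabla\xi-\frac12|\nabla d|^2\,\nabla\cdot\xi+\tau\cdot(\xi\cdot\nabla d)\Big)=0
\end{equation}
for all $\xi\in C_c^\infty(B;\R^3)$.

\begin{Theorem}[\cite{LW}]\label{LWthm}
Every sequence in $\mathcal Y(B,M)$ has a subsequence converging in $H^1_{\rm loc}(B)$ to an element of $\mathcal Y(B,M)$. Moreover $\mathcal Y(B,M)\subset H^2_{\rm loc}(B)$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_\ep,d_\ep)$ be given by Proposition \ref{prop:app}. Let $W_\ep$, $\oW_\ep$ and $\phi$ be as in Section \ref{sec:dir}, with $r=r_0$. By \eqref{unif} and Lemma \ref{lem:W},
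\begin{equation}\label{Wunif}
\int_Q\phi^2|\nabla W_\ep|^2+\int_Q\rho^{-1/2}|W_\ep-\oW_\ep|^2+\int_\T|\oW_\ep'|\le C.
\end{equation}

\smallskip
\noindent\emph{Step 1: Weak limits.}
By \eqref{appu} and \eqref{unif}, for each fixed $k$ the functions $\int_\Omega v_\ep\cdot\varphi_k$ are bounded in $H^1(\T)$. The bound on $\nabla v_\ep$ shows that $v_\ep-\mathbb P_kv_\ep\to0$ in $L^2(Q)$ as $k\to\infty$, uniformly in $\ep$. Hence $\{v_\ep\}$ is precompact in $L^2(Q)$. Next, $\partial_td_\ep=\tau_\ep-u_\ep\cdot\nabla d_\ep$ is bounded in $L^2(\T;L^{3/2})$, so $\{d_\ep\}$ is precompact in $C(\T;L^2)$ by \cite[Corollary 4]{Simon}. Since $|d_\ep|\le1$, along a subsequence we have
\begin{equation}\label{lim}
\left\{
\begin{array}{ll}
u_\ep\to u&\text{in }L^2(Q),\\
d_\ep\to d&\text{in }C(\T;L^q(\Omega))\text{ for all }q<\infty,\\
(\nabla u_\ep,\nabla d_\ep,\tau_\ep)\rightharpoonup(\nabla u,\nabla d,\tau)&\text{in }L^2(Q).
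\end{array}
\right.
\end{equation}
Here $\tau=\partial_td+u\cdot\nabla d$. The bound on $F_\ep(d_\ep)$ gives $|d|=1$, and $d^3\ge0$ by \eqref{range}. The limit satisfies part i) of Definition \ref{def}, and $\partial_td\in L^2(\T;L^{3/2})$.

We claim that
\begin{equation}\label{strong}
\lim_{\ep\to0}\int_Q\big(|\nabla d_\ep-\nabla d|^2+F_\ep(d_\ep)\big)=0.
\end{equation}

\smallskip
\noindent\emph{Step 2: Convergence in the interior.}
Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Apply Lemma \ref{lem:comp} to $d_\ep$ with $K=d$ and $c=\oW_\ep$, so that $Z_\ep=\chi(d_\ep-d)$. By \eqref{lim}, the first integral on the right of \eqref{comp} tends to zero. By \eqref{Wunif}, the last one is at most $C\sup_\T\|Z_\ep\|^2$, which also tends to zero. The remaining integral is at most
$$\|W_\ep-\oW_\ep\|_{L^2(\T;L^6(\mathrm{supp}\,\chi))}\ \|Z_\ep\|_{L^\infty(\T;L^6)}\ \|D_tZ_\ep\|_{L^2(\T;L^{3/2})}.$$
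The first factor is bounded by \eqref{Wunif} and Sobolev's inequality. The third is bounded by \eqref{DZ}, because $D_tK=\partial_td+u_\ep\cdot\nabla d$ and $u_\ep$ is bounded in $L^2(\T;L^6)$. The second tends to zero. Thus \eqref{strong} holds with $Q$ replaced by $U\times\T$ for any $U\subset\subset\Omega$.

\smallskip
\noindent\emph{Step 3: No concentration at the boundary.}
For $0<\delta<r_0/2$, choose $\chi$ equal to one on $N_\delta$ and zero outside $N_{2\delta}$, with $|\nabla\chi|\le C/\rho$. Apply Lemma \ref{lem:comp} with $K=G_\ep$ and $c=\oW_\ep$. Now $z_\ep=d_\ep-G_\ep$ and $v_\ep$ both vanish on the boundary, and
$$|u_\ep|\,|z_\ep|\,|\nabla\chi|\le C(|v_\ep|+|z_\ep|)/\rho.$$
So \eqref{hardy} and \eqref{unif} bound $D_tZ_\ep$ and $\nabla(\chi Z_\ep)$ in $L^2(Q)$, independently of $\ep$ and $\delta$. Every integrand in \eqref{comp} is supported in $N_{2\delta}\times\T$, a set of measure at most $C\delta$. By \eqref{Wunif},
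$$\|W_\ep-\oW_\ep\|_{L^2(N_{2\delta}\times\T)}\le C\delta^{1/4}.$$
Hence all the terms on the right of \eqref{comp}, apart from $\int_Q|z_\ep|^2|\nabla\chi|^2$, are at most $C\delta^{1/4}$. It follows that
$$\limsup_{\ep\to0}\int_{N_\delta\times\T}\big(|\nabla d_\ep|^2+F_\ep(d_\ep)\big)\le C\int_{N_{2\delta}\times\T}\frac{|d-G|^2}{\rho^2}+C\delta^{1/4}.$$
By \eqref{hardy} the right side tends to zero with $\delta$. Together with Step 2, this proves \eqref{strong}.

\smallskip
\noindent\emph{Step 4: The equations and the energy inequality.}
Let $\varphi\in C_c^\infty(Q;\R^3)$ be divergence free. It takes values in the domain of every power of the Stokes operator, so $\mathbb P_m\varphi\to\varphi$ in $C^1(\T;C^1(\overline\Omega))$. Use $\mathbb P_m\varphi$ in \eqref{appu}, integrate over $\T$, and pass to the limit by \eqref{lim} and \eqref{strong}. This gives \eqref{weaku}.

For the director we use the cross product argument of Chen \cite{Chen}. Equation \eqref{appd} implies $\tau_\ep\times d_\ep=\partial_i(\partial_id_\ep\times d_\ep)$. In the limit,
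$$\int_Q(\tau\times d)\cdot\xi=-\int_Q(\partial_id\times d)\cdot\partial_i\xi\qquad\text{for all }\xi\in L^2(\T;H^1_0(\Omega)).$$
Take $\xi=\psi\times d$. Since $|d|=1$ and $\tau\cdot d=0$, the result is \eqref{weakd}.

By \eqref{lim} and \eqref{strong}, the energies $\cE_\ep$ converge in $L^1(\T)$ to $\frac12(\|v\|^2+\lambda\|\nabla d\|^2)$. Each term of \eqref{R} contains at most one factor that converges only weakly, so $\cR_\ep\to\cR$ as distributions on $\T$. Multiply \eqref{law} by a nonnegative smooth function on $\T$, integrate, and use the weak lower semicontinuity of the dissipation. This proves \eqref{EI}.

\smallskip
\noindent\emph{Step 5: Regularity.}
By \eqref{strong} we may also pass to the limit in \eqref{stress}. Testing with a countable dense family of fields, we see that for a.e.\ $t$ the map $d(t)$ satisfies \eqref{stat} in every ball $B\subset\Omega$, with $\tau(t)\in L^2(\Omega)$. Theorem \ref{LWthm} gives $d(t)\in H^2_{\rm loc}(\Omega)$.

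If the data do not depend on $t$, we use time-independent approximate solutions, and the limit is steady. Then $u,\nabla d\in L^6_{\rm loc}$, so $\Delta d=u\cdot\nabla d-|\nabla d|^2d\in L^3_{\rm loc}$ and $\nabla d\in L^q_{\rm loc}$ for all $q<\infty$. Where $f$ is smooth, interior estimates for the Stokes system
$$-\mu\Delta u+\nabla P=f-\nabla\cdot(u\otimes u+\lambda\nabla d\odot\nabla d)$$
give first $u\in W^{1,3}_{\rm loc}$ and then $u\in W^{1,q}_{\rm loc}$ for all $q<\infty$. Hence $d\in W^{2,q}_{\rm loc}$ there, and Schauder estimates give smoothness.
\end{proof}

\section{Steady solutions of \eqref{EL} in exterior domains}\label{sec:ext}

We follow Leray's method of invading domains. What has to be checked is that the estimates do not depend on the size of the domain.

\begin{proof}[Proof of Theorem \ref{ext}]
The system is unchanged if $d$ is multiplied by a constant rotation matrix, so we may assume $d_\infty=e_3$. In this proof $\rho$, $N_r$ and $\phi$ always refer to the distance to $\partial\Omega$. Choose $R_0$ such that $B_{R_0}$ contains $\R^3\setminus\Omega$ and $\overline{N_{r_0}}$. Put $\Omega_R=\Omega\cap B_R$ and $U=\Omega_{2R_0}$, and fix $\chi\in C_c^\infty(B_{2R_0})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{R_0}$.

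The constructions in Lemmas \ref{lem:b} and \ref{lem:G} take place in $N_{r_0}$. Applying the first to $a-u_\infty$ and adding $u_\infty$, we obtain extensions with
$$b=u_\infty,\qquad G_\ep=e_3\qquad\text{outside }N_{r_0},$$
such that \eqref{hopf} holds in every $\Omega_R$. For each $R>2R_0$, Sections \ref{sec:app} and \ref{sec:conv} apply in $\Omega_R$ with these extensions. They give steady approximate solutions that converge, along a sequence $\ep\to0$, to a steady solution $(u_R,d_R)$ satisfying \eqref{stat} and equal to $(u_\infty,e_3)$ on $\partial B_R$.

Let $(u,d)$ be one of these approximate solutions, $v=u-b$, and $\cD^2=\int_{\Omega_R}(|\nabla v|^2+|\tau|^2)$. The constants below do not depend on $\ep$ or $R$. By Sobolev's inequality, $\|v\|_{L^2(U)}\le C\cD$. In \eqref{law} we have $\cE'=0$ and $\omega=0$. Moreover $b$ is bounded, $\nabla b$ is supported in $\overline U$, and $|\langle f,v\rangle|\le C\cD$. Hence
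\begin{equation}\label{e1}
\cD^2\le C+C\int_{\Omega_R}|\nabla d|^2.
\end{equation}

We next repeat the proof of Lemma \ref{lem:W}. Two points need attention.

First, $\phi=1$ on $\partial B_R$, so the term $\int_{\partial B_R}\partial_\nu W$ is added to the right side of \eqref{Wid}. But
$$W\ge-\log d^3+\tfrac12(d^3)^2\ge\tfrac12\ \text{ in }\Omega_R,\qquad W=\tfrac12\ \text{ on }\partial B_R,$$
so this term is nonpositive.

Second, $b$ need not be bounded in $L^2(\Omega_R)$. The divergence free field
$$b_\infty=\curl\big(\tfrac12(1-\chi)\,u_\infty\times x\big)$$
vanishes wherever $\phi\ne1$ and equals $u_\infty$ outside $B_{2R_0}$. Therefore
$$\int_{\Omega_R}\phi^2\,b_\infty\cdot\nabla W=\frac12\int_{\partial B_R}u_\infty\cdot\nu=0.$$
So in \eqref{Wid} we may replace $b$ by $b-b_\infty$, which is supported in $\overline U$.

With these two changes, and with \eqref{poincare} on $U$, where its proof is the same, we find a constant $c$ such that
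\begin{equation}\label{e2}
\int_{\Omega_R}\phi^2Y+\int_U|W-c|^2\le C_r+Cr^2\cD^2.
\end{equation}
This controls $|\nabla d|^2$ outside $B_{R_0}$. Inside, we use Lemma \ref{lem:comp} with the above $\chi$ and $c$ and with $K=G_\ep$. All integrands are supported in $\overline U$, and $\|D_tZ\|_{L^2(U)}\le C(1+\cD)$. As in Lemma \ref{lem:el}, we conclude that
$$\int_{\Omega_R}|\nabla d|^2\le C_r(1+\cD)+Cr\,\cD^2.$$
Insert this into \eqref{e1}, take $r$ small, and let $\ep\to0$. We obtain
\begin{equation}\label{e3}
\int_{\Omega_R}\big(|\nabla u_R|^2+|\nabla d_R|^2+|u_R\cdot\nabla d_R|^2\big)\le C.
\end{equation}

Extend $(u_R,d_R)$ by $(u_\infty,e_3)$ outside $B_R$. Since $u_R-b$ and $d_R-G$ belong to $H^1_0(\Omega_R)$, they are bounded in $L^6(\Omega)$. Along a sequence $R\to\infty$, the pairs $(u_R,d_R)$ converge weakly in $H^1$ and strongly in $L^2$ on bounded subsets of $\Omega$. The limit $(u,d)$ has the stated integrability and boundary values, and $d\in\Sp_+$ a.e.

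By \eqref{e3}, for every ball $B\subset\Omega$ the maps $d_R$ eventually lie in a fixed class $\mathcal Y(B,M)$. Theorem \ref{LWthm} shows that $d_R\to d$ in $H^1_{\rm loc}(\Omega)$ and that $d\in H^2_{\rm loc}(\Omega)$. We can thus pass to the limit in every term of \eqref{EL}. Smoothness follows as in Step 5 of Section \ref{sec:conv}.
\end{proof}

\end{document}
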